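\documentclass[prd,a4paper]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}

\begin{document}
\title{Exact results for two-gluon glueballs with a relativistic flux tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two massless transverse gluons bound by a flux tube and by one-gluon exchange provide a simple model of the $C=+$ glueballs. We study this system with no approximation on the helicities, keeping the flux tube at first order in its tension $a$ and at all orders in the velocity. In every channel with a single helicity state, the secular equation is obtained by quadratures. We prove that the model is stable for $\alpha_S<16/(9\pi)$, and that its ground states are then always ordered as $0^{++}$, $2^{++}$, $2^{-+}$, $3^{++}$, $4^{++}$, $4^{-+},\dots$ At large spin we derive the law $M^2=2\pi a\,[J+2n+3(1-\alpha_S)/2]+o(1)$, together with a fine structure $\pi a c/J$ where $c=-1\pm\sqrt5$, $-3$, $1$. Lower and upper bounds are finally given for the lightest masses. In units of the fundamental string tension, the tensor glueball lies between $4.61$ and $4.89$. The previous flux tube calculation gave $5.66$ with the same couplings, and the lattice value is $4.894(22)$.
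\end{abstract}
\maketitle

\section{Introduction}

The spectrum of pure Yang--Mills theory consists of glueballs. Lattice QCD has determined the lightest masses at the percent level in units of the fundamental string tension $\sigma$~\cite{AT}, and these ratios are a demanding test for effective approaches. Among the latter, models with two constituent gluons account for the lightest $C=+$ states~\cite{barnes,SS,MBS,CM,SZ}. A recent review is Ref.~\cite{review}.

Buisseret, Mathieu and Semay~\cite{BMS} combined two ingredients: transverse gluons, and the relativistic flux tube~\cite{tf}, a string that carries angular momentum as well as energy. They solved the model numerically, after replacing the squared orbital angular momentum $\vec L^{\,2}$ by its average in each helicity state. The result was summarized by the formula
\begin{equation}\label{old}
M^2\approx2\pi a\left[2n+\ell+\tfrac32(1-\alpha_S)\right],\qquad \ell(\ell+1)=\langle\vec L^{\,2}\rangle ,
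\end{equation}
which rests in part on a fit. The averaging produces degenerate parity doublets and removes all mixing between helicity states. It is avoided in the Coulomb gauge study of Szczepaniak and Swanson~\cite{SS}, where the mixing kernel and the absence of parity doubling already appear, and in the work of Chevalier and Mathieu~\cite{CM}. Both calculations use a static potential instead of a rotating tube, and both are numerical. Analytical results for the rotating tube were obtained by Allen \textit{et al.}~\cite{allen}; they are semiclassical and concern spinless particles.

Here we keep both the rotating tube and the exact helicity structure, and we treat the quantum problem analytically. The price is that the tube is taken at first order in its tension, a truncation that we bound at the classical level. To our knowledge, the secular equation, the level ordering, the fine structure and the two-sided bounds derived below are new, even for a static Cornell potential.

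The helicity states are described in section~\ref{hel} and the Hamiltonian in section~\ref{ftm}. The eigenvalue problem is solved in section~\ref{sol}. We then derive the Regge trajectories in section~\ref{regge}, and study the low-lying spectrum in section~\ref{spec}. Section~\ref{conclu} collects the results and their limitations.

\section{States of two transverse gluons}\label{hel}

\subsection{Orbital content}

The formalism of Jacob and Wick~\cite{JW} yields four families of color-singlet two-gluon states~\cite{barnes,MBS}. The helicity singlets $S_\pm$ have $J^{PC}=J^{\pm+}$ with $J$ even. The doublets $D_+$ and $D_-$ are $J^{++}$ states, with even $J\ge2$ and odd $J\geq3$ respectively. Each state is multiplied by a reduced radial function $\phi(p)\in L^2(0,\infty)$, where $p$ is the modulus of the relative momentum.

Let $F$ be a function of $\vec L^{\,2}$, and let $[F]$ be its projection on the helicity states of a given $J^{PC}$. We write $F_\ell=F(\ell(\ell+1))$ and $j=J(J+1)$. The projections are known~\cite{SS}:
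\begin{align}
0^{++}:\quad&[F]=\tfrac23F_0+\tfrac13F_2,\nonumber\\
S_-:\quad&[F]=\frac{JF_{J-1}+(J+1)F_{J+1}}{2J+1},\nonumber\\
D_-:\quad&[F]=\frac{(J+2)F_{J-1}+(J-1)F_{J+1}}{2J+1},\label{proj}\\
(S_+,D_+):\quad&[F]=F_J+(F_{J-2}-F_J)W_-+(F_{J+2}-F_J)W_+ .\nonumber
\end{align}
The first three channels will be called uncoupled. In the last one $[F]$ is a $2\times2$ matrix, with $h=\sqrt{j(j-2)}$ and
\begin{align}
W_-&=\frac1{2(2J-1)(2J+1)}\begin{pmatrix}J(J-1)&h\\h&(J+1)(J+2)\end{pmatrix},\nonumber\\
W_+&=\frac1{2(2J+1)(2J+3)}\begin{pmatrix}(J+1)(J+2)&h\\h&J(J-1)\end{pmatrix}.
\end{align}
In particular $[\vec L^{\,2}]=j+\delta$, where $\delta$ is diagonal and equals $2$ on singlets and $-2$ on doublets. The averaging of Ref.~\cite{BMS} amounts to replacing $[F]$ by $F(j+\delta)$.

\subsection{Effective angular momentum}

What the averaging discards can be encoded in one rational function. For $t>0$ we define $\Lambda(t)$ and $\Sigma(t)$ by
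\begin{equation}\label{Lam}
\big[(t+\vec L^{\,2})^{-1}\big]=\big(t+\Lambda(t)\big)^{-1},\qquad\Lambda(t)=j+\delta-\Sigma(t).
\end{equation}
Inserting $F_\ell=1/(t+\ell(\ell+1))$ in~(\ref{proj}) and inverting, one finds, with $\tau=j+t$,
\begin{equation}\label{Sig1}
\Sigma_{0^{++}}=\frac8{t+4},\qquad\Sigma_{S_-}=\frac{4j}\tau,\qquad\Sigma_{D_-}=\frac{4(j-2)}{\tau+4},
\end{equation}
\begin{equation}\label{Sig2}
\Sigma_{(S_+,D_+)}=\frac4{\tau^2+8t+16}\begin{pmatrix}(j+2)\tau-4(j-2)&h\tau\\h\tau&(j-2)(\tau+4)\end{pmatrix}.
\end{equation}
This matrix has determinant $32(j-2)/(\tau^2+8t+16)>0$ and trace $8j\tau/(\tau^2+8t+16)<8$. Hence
\begin{equation}\label{Sigb}
0<\Sigma_{(S_+,D_+)}<8 .
\end{equation}
Only in the $0^{-+}$ channel, which is a pure $P$ wave, does $\Sigma$ vanish.

\section{The flux tube Hamiltonian}\label{ftm}

\subsection{Classical form}

For two massless particles at distance $r$, with radial momentum $p_r$ and transverse velocity $v$, the straight flux tube is defined by~\cite{tf,BMS}
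\begin{equation}\label{rft}
\frac Lr=\frac{v|p_r|}{\sqrt{1-v^2}}+ar\,\frac{\arcsin v-v\sqrt{1-v^2}}{4v^2},\qquad
H_{\rm ft}=\frac{2|p_r|}{\sqrt{1-v^2}}+ar\,\frac{\arcsin v}v .
\end{equation}
Let $G(v)=\int_0^1ds\sqrt{1-s^2v^2}$. The function $2vL/r+2|p_r|\sqrt{1-v^2}+arG(v)$ is concave in $v$. The first equation in~(\ref{rft}) says that it is stationary, and the second gives its value there. Setting $L/r=p\sin\varphi$, $|p_r|=p\cos\varphi$ and $v=\sin\theta$, we thus have
\begin{equation}
H_{\rm ft}=\max_{0\le\theta\le\pi/2}\left\{2p\cos(\theta-\varphi)+ar\,G(\sin\theta)\right\}.
\end{equation}
At first order in $a$ one may put $\theta=\varphi$, which gives
\begin{equation}\label{H1}
H_1=2p+a\int_0^1ds\,\sqrt{r^2-s^2\vec L^{\,2}/p^2}.
\end{equation}
This is the massless case of a Hamiltonian found by Brambilla and Prosperi~\cite{BP}. A closely related interaction was applied to mesons in Ref.~\cite{BaP}, where the slope $1/(2\pi a)$ was noted.

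The remainder is easily bounded. Since $\sin\theta\cos\theta/\sqrt{1-s^2\sin^2\theta}\le1/(1+\sqrt{1-s^2})$, we have $|dG(\sin\theta)/d\theta|\le1-\pi/4$. Together with $1-\cos\epsilon\ge4\epsilon^2/\pi^2$ for $|\epsilon|\le\pi/2$, this yields
\begin{equation}\label{rem}
0\le H_{\rm ft}-H_1\le\frac{\pi^2}{32}\left(1-\frac\pi4\right)^2\frac{a^2r^2}p<\frac{a^2r^2}{70\,p}.
\end{equation}
The two terms of~(\ref{H1}) are equal on average, by the virial theorem. Where they are equal one has $ar\le8p/\pi$, and the remainder is below $2.4\%$ of $H_1$. This classical estimate motivates the use of $H_1$. It is not a bound on the eigenvalues computed in Ref.~\cite{BMS}.

\subsection{Quantization}

There is no ordering ambiguity under the square root in~(\ref{H1}), because $\vec L^{\,2}$ commutes with $p$. On a partial wave with $\vec L^{\,2}=\lambda$, the distance operator is
\begin{equation}
\hat r(\lambda)=\left(-\frac{d^2}{dp^2}+\frac\lambda{p^2}\right)^{1/2},
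\end{equation}
with the regular (Friedrichs) condition at $p=0$. We add one-gluon exchange, with $\kappa=3\alpha_S\geq0$, and project on transverse gluons. The result is
\begin{equation}\label{H}
H=\big[{\cal H}(\vec L^{\,2})\big],\qquad
{\cal H}(\lambda)=2p+a\int_0^1ds\;\hat r\big((1-s^2)\lambda\big)-\frac\kappa{\hat r(\lambda)},
\end{equation}
understood as a quadratic form. All our results concern this Hamiltonian. The static Cornell model is recovered by setting $s=0$ in the integrand.

\section{Solution of the eigenvalue problem}\label{sol}

\subsection{Mellin representation}

Each term of~(\ref{H}) has degree $+1$ or $-1$ under dilations. As in the relativistic Coulomb problem~\cite{herbst,yafaev}, it is then natural to use the unitary Mellin transform
\begin{equation}
\tilde\phi(x)=\frac1{\sqrt{2\pi}}\int_0^\infty dp\;p^{-1/2-ix}\phi(p).
\end{equation}
It is a Fourier transform in $u=\ln p$, and it sends $p^{\pm1/2}\phi$ to $\psi_\pm(x)=\tilde\phi(x\pm i/2)$.

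The operator $\hat r(\lambda)$ is diagonalized by the Hankel transform of order $\nu=\sqrt{\lambda+1/4}$. In Mellin space this transform is
\begin{equation}
\tilde\phi(x)\mapsto m(x)\,\tilde\phi(-x),\qquad m(x)=2^{-ix}\,\frac{\Gamma((\nu+1-ix)/2)}{\Gamma((\nu+1+ix)/2)} .
\end{equation}
One checks that $|m(x\pm i/2)|^2=R(\lambda,x)^{\pm1}$, where
\begin{equation}\label{R}
R(\lambda,x)=2\left|\frac{\Gamma\big((\nu+ix)/2+3/4\big)}{\Gamma\big((\nu+ix)/2+1/4\big)}\right|^2 .
\end{equation}
It follows that $\langle\hat r\rangle=\int R\,|\psi_-|^2dx$ and $\langle\hat r^{-1}\rangle=\int R^{-1}|\psi_+|^2dx$. Therefore
\begin{equation}\label{form}
\langle H\rangle=\int dx\left\{\psi_+^\dagger\,[K]\,\psi_++\psi_-^\dagger\,[V]\,\psi_-\right\},
\end{equation}
\begin{equation}\label{KV}
K(\lambda,x)=2-\frac\kappa{R(\lambda,x)},\qquad V(\lambda,x)=a\int_0^1ds\,R\big((1-s^2)\lambda,x\big).
\end{equation}
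The projections~(\ref{proj}) now act on ordinary functions. For integer $\ell$ one has
\begin{equation}\label{Rl}
R_0=x\coth\frac{\pi x}2,\qquad R_\ell\,R_{\ell+1}=(\ell+1)^2+x^2 .
\end{equation}

Three properties of $R$ will be needed. First, the product formula for $\Gamma$ shows that $R$ increases with $|x|$.

Second, let ${\sf E}$ denote the average over $y\in\mathbb R$ with the density $1/\cosh\pi y$, whose variance is $1/4$. Then
\begin{equation}\label{geo}
R(\lambda,x)^2=\exp{\sf E}\ln\left\{(x+y)^2+\tfrac14+\lambda\right\}.
\end{equation}
To see this, consider ${\sf E}\ln(z+iy)$ and $\ln\{2\Gamma^2(z/2+3/4)/\Gamma^2(z/2+1/4)\}$ for ${\rm Re}\,z>0$. Both solve $f(z+\frac12)+f(z-\frac12)=2\ln z$, the former by the residue theorem. Both are $\ln z+o(1)$ as ${\rm Re}\,z\to\infty$. Their difference is antiperiodic and tends to zero, so it vanishes. The real part at $z=\nu+ix$ is~(\ref{geo}).

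A geometric mean is superadditive and lies below the arithmetic mean. Thus $R(\lambda+\lambda',x)^2\ge R(\lambda,x)^2+\lambda'$ for $\lambda'\ge0$, and $x^2+\lambda\le R^2\le x^2+\lambda+1/2$. For the flux tube this gives
\begin{equation}\label{Vb}
aN\big(\sqrt\lambda,R_0\big)\le V(\lambda,x)\le aN\Big(\sqrt\lambda,\sqrt{R(\lambda,x)^2-\lambda}\Big),
\end{equation}
\begin{equation}
N(L,d)=\int_0^1ds\sqrt{d^2+(1-s^2)L^2}=\frac d2+\frac{L^2+d^2}{2L}\arctan\frac Ld .
\end{equation}

Third, by~(\ref{geo}), $R$ is analytic in $\lambda$ outside $(-\infty,-1/4]$ and maps the upper half plane into itself. The same is then true of $V$, and of $K$ if $\kappa>0$. These functions are $o(\lambda)$ at infinity. By the Nevanlinna representation~\cite{SSV}, each of them can be written at fixed $x$ as
\begin{equation}\label{nev}
F(\lambda)=F(0)+\int_{1/4}^\infty d\mu(t)\left(\frac1t-\frac1{t+\lambda}\right),
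\end{equation}
with a positive measure $\mu$, which is nonzero for $V$. Using~(\ref{Lam}),
\begin{equation}\label{nev2}
[F]=F(0)+\int_{1/4}^\infty d\mu(t)\left(\frac1t-\frac1{t+\Lambda(t)}\right).
\end{equation}

\subsection{Critical coupling}

At $x=0$, equation~(\ref{Rl}) gives $R_0=2/\pi$, $R_1=\pi/2$ and $R_2=8/\pi$. In the scalar channel the minimum of $[K]$ is therefore $2-3\pi\kappa/8$. It is positive if and only if
\begin{equation}\label{crit}
\alpha_S<\frac{16}{9\pi}\approx0.566 .
\end{equation}
Above this value the first term of~(\ref{form}) can be made negative, and a dilation sends $\langle H\rangle$ to $-\infty$.

No other channel is more restrictive. If the $S$ wave is absent, $[1/R]\le2/\pi<3\pi/8$. It is otherwise present only for $2^{++}$, where $W_-$ is nonnegative with trace $7/15$. For any increasing $F$ we then have
\begin{equation}\label{two}
[F]_{2^{++}}\ge F_2-\tfrac7{15}(F_2-F_0)>[F]_{0^{++}} .
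\end{equation}
We assume~(\ref{crit}) from now on.

\subsection{Secular equation}

Consider an uncoupled channel and define
\begin{equation}\label{Om}
P(x)=[K]\,[V],\qquad\Omega(x)=\exp\int_{-\infty}^{\infty}\frac{\ln P(x+y)}{2\cosh\pi y}\,dy .
\end{equation}
We claim that the inverse masses $1/M_n$ are exactly the eigenvalues of the kernel
\begin{equation}\label{rho}
\rho(x,x')=\frac1{4\sqrt{\Omega(x)\,\Omega(x')}\,\cosh\big(\pi(x-x')/2\big)}
\end{equation}
acting on $L^2(\mathbb R)$.

The idea is to absorb both $[K]$ and $[V]$ in one analytic factor. In the strip $|{\rm Im}\,z|<1/2$, let $g(z)$ be an analytic function without zeros such that $\ln|g|$ is the Poisson integral of the boundary values
\begin{equation}
|g(x+i/2)|^2=[K],\qquad|g(x-i/2)|^2=[V].
\end{equation}
These data are bounded below by a positive constant and grow at most linearly. Hence $1/g$ is bounded and $g$ grows at most polynomially. On the real axis, the Poisson kernel of either boundary is $1/(2\cosh\pi y)$, so that $|g(x)|^2=\Omega(x)$.

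The form~(\ref{form}) is finite when $\tilde\phi$ belongs to the Hardy space of the strip and the two weighted boundary norms are finite. This holds if and only if $\chi=g\tilde\phi$ belongs to the Hardy space. One implication follows from the boundedness of $1/g$. For the other, $e^{-\varepsilon z^2}\chi$ is in the Hardy space, with boundary norms that stay bounded as $\varepsilon\to0$. In terms of $\chi$,
\begin{equation}
\langle H\rangle=\int dx\left\{|\chi(x+i/2)|^2+|\chi(x-i/2)|^2\right\}=\langle\chi|2\cosh u|\chi\rangle,\qquad
\langle\phi|\phi\rangle=\int dx\,\frac{|\chi|^2}\Omega .
\end{equation}
The eigenvalue equation is thus $(2\cosh u)\,\chi=M\,\Omega^{-1}\chi$. The operator $(2\cosh u)^{-1}$ is the convolution with $1/(4\cosh(\pi x/2))$, and the substitution $\chi=\sqrt\Omega f$ gives $f=M\rho f$. This proves the claim.

A similar factorization, with quantum dilogarithms, is used for mirror curves in Ref.~\cite{KM}. Kernels of the type~(\ref{rho}) were studied in Ref.~\cite{TW}, and spectral sums and determinants are a standard tool in two-dimensional QCD~\cite{FLZ}.

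Since $\Omega$ grows like $|x|^{1/2}$, the Kato--Seiler--Simon inequality~\cite{simon} shows that $\rho$ is compact and that $\rho^k$ has a finite trace for $k\ge3$. The spectrum is therefore discrete, and
\begin{equation}\label{Z}
Z_k\equiv\sum_{n=0}^\infty\frac1{M_n^{\,k}}=\int\prod_{i=1}^k\frac{dx_i}{4\,\Omega(x_i)\cosh\big(\pi(x_i-x_{i+1})/2\big)},\qquad x_{k+1}=x_1 .
\end{equation}
The entire function $\prod_n(1-M/M_n)\exp(M/M_n+M^2/2M_n^2)$ has logarithm $-\sum_{k\ge3}Z_kM^k/k$ near the origin. The masses are consequently the roots of
\begin{equation}\label{sec}
\sum_{k=0}^\infty c_kM^k=0,\qquad c_0=1,\quad c_1=c_2=0,\quad k\,c_k=-\sum_{i=3}^kZ_i\,c_{k-i}.
\end{equation}
The series converges for all $M$, and each coefficient is given by explicit integrals. Moreover $Z_k^{-1/k}<M_0<Z_k/Z_{k+1}$, and both bounds converge to $M_0$.

\subsection{A duality}\label{dual}

The derivation shows that the spectrum depends on $[K]$ and $[V]$ only through their product. In particular, $H$ has the same spectrum as the form~(\ref{form}) with $([K],[V])$ replaced by $(1,P)$. One-gluon exchange can thus be traded exactly for a modified confining term.

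In the coupled channels $g$ would be a matrix, for which we have no explicit formula. The ground state is nevertheless enclosed between those of two scalar problems of the type just solved. Replacing $[K]$ and $[V]$ by their smallest eigenvalues gives a lower bound. Restricting $\phi$ to a fixed direction in the $(S_+,D_+)$ plane gives an upper bound.

\section{Regge trajectories}\label{regge}

Let $\bar M_{n,J}$ be the eigenvalues of the spinless operator ${\cal H}(j)$. We show that, at fixed $n$ and for $J\to\infty$,
\begin{equation}\label{reg}
\bar M_{n,J}^2=2\pi a\left[J+2n+\tfrac32(1-\alpha_S)\right]+o(1),
\end{equation}
and that the glueball masses obey
\begin{equation}\label{fine}
M^2=\bar M_{n,J}^2+\frac{\pi a\,c}J+o\!\left(\frac1J\right),\qquad
c=\begin{cases}1&\text{for }S_-,\\-3&\text{for }D_-,\\-1\pm\sqrt5&\text{for }(S_+,D_+).\end{cases}
\end{equation}

\subsection{Leading behavior}

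Put $L=\sqrt j=J+1/2+O(1/J)$. We have $\partial N/\partial(d^2)=\arctan(L/d)/(2L)\le\pi/(4L)$. The bounds on $R$ and $V$ then give, uniformly in $x$,
\begin{align}
V(j,x)&=\frac{\pi aL}4\left(1+\frac4\pi\int_0^{|x|/L}\xi\,{\rm arccot}\,\xi\;d\xi\right)\big(1+O(L^{-2})\big),\label{Vas}\\
K(j,x)&=2-\frac\kappa L+O\!\left(\frac{1+x^2}{L^3}\right).\nonumber
\end{align}
Define $M_c^2=4K(j,0)V(j,0)=2\pi a(L-\kappa/2)+O(1/L)$. Let $\hat K$ and $\hat V$ be the two functions divided by their values at $x=0$. After a dilation that equates the prefactors of the two terms in~(\ref{form}), a normalized state satisfies
\begin{equation}
Q_L\equiv L\left(\frac{\langle{\cal H}(j)\rangle}{M_c}-1\right)=L\langle\cosh u-1\rangle+\frac L2\int dx\left\{(\hat K-1)|\psi_+|^2+(\hat V-1)|\psi_-|^2\right\}.
\end{equation}
All three terms are nonnegative. Introduce the conjugate variables $\zeta=\sqrt L\,u$ and $\eta=x/\sqrt L$. Locally uniformly, $L(\cosh u-1)\to\zeta^2/2$, $L(\hat K-1)\to0$ and $L(\hat V-1)\to\eta^2$. The last two functions are $O(1+\eta^2)$. Taking the first $n+1$ Hermite functions as trial states, we see that the $n$th eigenvalue of $Q_L$ is at most $n+1/2+o(1)$.

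Conversely, take normalized states on which $Q_L$ stays bounded. Then $\langle\zeta^2\rangle$ is bounded, and $\|\psi_--\tilde\phi\|^2\le2\langle\cosh u-1\rangle\to0$. Since $\hat V$ increases with $|x|$, the weight of $\psi_-$ in the region $|\eta|>A$ is $O(A^{-2})$ for large $L$. The states are localized in both $\zeta$ and $\eta$, so a subsequence converges in norm. By Fatou's lemma, $\liminf Q_L\ge\langle\zeta^2+\eta^2\rangle/2$, evaluated on the limit. Applying this to the span of the first $n+1$ eigenfunctions gives the opposite inequality, by the min-max principle.

Hence $\bar M_{n,J}=M_c\{1+(n+1/2)/L+o(1/L)\}$, which is~(\ref{reg}). The formula~(\ref{old}), including its Coulomb term, is thus the exact large-spin limit of~(\ref{H}).

The truncation in $a$ matters at this accuracy. For the straight tube kept to all orders, the semiclassical result of Ref.~\cite{allen} implies that $M^2-2\pi aJ$ grows like $J^{1/7}$. The Hamiltonian~(\ref{H}) has equally spaced asymptotic trajectories instead, like the free Nambu--Goto string.

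\subsection{Helicity fine structure}

Equations~(\ref{Sig1}) and (\ref{Sig2}) give $\Sigma=4jT/\tau+O(1/j)$, uniformly in $t$. Here $T=1$ for $S_-$ and $D_-$, while in the coupled channels $T$ is the matrix with four unit entries. Expanding~(\ref{nev2}), and denoting $\lambda$-derivatives by primes,
\begin{equation}\label{tay}
[F]=F(j)+\delta\,F'(j)+2jT\,F''(j)+O\big(F'(j)/j\big).
\end{equation}
The term in $F''$ is the one lost by averaging $\vec L^{\,2}$. It has the same order as the term in $\delta$.

From~(\ref{nev}) we have $j|F''|\le2F'$, $jV'\le V$ and $jR'\le R$. Uniformly in $x$, the relative change of $V$ in~(\ref{tay}) is therefore $O(1/j)$, and that of $K$ is $O(j^{-3/2})$. For bounded $\eta$, equation~(\ref{Vas}) gives $V(jz,x)/V(j,x)\to\sqrt z$ for all $z>0$. These functions of $z$ are concave with a convex derivative, so their first two derivatives converge as well. Thus $jV'/V\to1/2$ and $j^2V''/V\to-1/4$, and
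\begin{equation}
[V]=V(j,x)\left\{1+\frac{\delta-T}{2j}+o(1/j)\right\}.
\end{equation}

The perturbation $H-{\cal H}(j)$ has relative form bound $O(J^{-2})$, whereas the relative level spacing is of order $1/J$. First-order degenerate perturbation theory is then valid up to a relative error $O(J^{-3})$. By the previous subsection, the $V$ term carries half of the energy in the limit, and it is concentrated at bounded $\eta$. Hence $M/\bar M=1+c/(4j)+o(1/j)$, where $c$ is an eigenvalue of $\delta-T$. This is~(\ref{fine}).

In the coupled channels
\begin{equation}
\delta-T=\begin{pmatrix}1&-1\\-1&-3\end{pmatrix}.
\end{equation}
The singlet-doublet mixing angle therefore tends to $\frac12\arctan\frac12\approx13.3^\circ$, whatever $a$ and $\alpha_S$. Reference~\cite{BMS} expected such a mixing only beyond tree level. It is in fact generated by confinement alone, and it survives at infinite spin.

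\subsection{The Pomeron}

By~(\ref{reg}) and (\ref{fine}), the asymptote of the leading trajectory is $J=M^2/(2\pi a)-3(1-\alpha_S)/2$. The stability condition~(\ref{crit}) forces its intercept to be less than $8/(3\pi)-3/2\approx-0.65$, far from the Pomeron value $1.08$. This mismatch was observed in Ref.~\cite{BMS} for one set of parameters. For the Hamiltonian~(\ref{H}), no admissible parameters can remove it.

\section{The glueball spectrum}\label{spec}

\subsection{Ordering of the levels}

Inversion reverses the order of positive matrices. By~(\ref{nev2}), if $\Lambda(t)$ is strictly lowered for all $t$, then $[V]$ is strictly lowered for all $x$ and $[K]$ does not increase. By~(\ref{form}) and the min-max principle, every level is then strictly lowered.

A first consequence follows from $\Sigma>0$. Replacing $\vec L^{\,2}$ by its average in~(\ref{H}) overestimates every mass, except in the $0^{-+}$ channel where it is exact.

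A second consequence is that, for all $a>0$ and all couplings~(\ref{crit}), the ground states satisfy
\begin{gather}
M_{0^{++}}<M_{2^{++}}<M_{2^{-+}}<M_{3^{++}}<M_{4^{++}}<M_{4^{-+}}<M_{5^{++}}<\cdots,\label{order}\\
M_{0^{++}}<M_{0^{-+}}<M_{2^{-+}}.\nonumber
\end{gather}
The second line follows from $\Lambda_{0^{++}}<2=\Lambda_{0^{-+}}<\Lambda_{2^{-+}}$. The first inequality of~(\ref{order}) follows from~(\ref{two}). Three comparisons remain, in which $J\ge2$ is even.

\textit{(i) $J^{++}$ lies below $J^{-+}$.} We have $\Lambda_{J^{++}}<j+\delta$, so a pure $D_+$ trial state has a lower energy than with ${\cal H}(j-2)$. On the other hand, $\Lambda_{J^{-+}}>j-2$.

\textit{(ii) $J^{-+}$ lies below $(J+1)^{++}$.} For $J\ge4$, one has $\Lambda_{(J+1)^{++}}>(J+1)(J+2)-6>j+2>\Lambda_{J^{-+}}$. For $J=2$, the difference of the two functions is $2+24/(6+t)-40/(16+t)$, which is positive.

\textit{(iii) $(J-1)^{++}$ lies below $J^{++}$ for $J\ge4$.} By~(\ref{Sigb}), $\Lambda_{J^{++}}>j-10\ge J(J-1)-2>\Lambda_{(J-1)^{++}}$.

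The proof applies unchanged to the static Cornell model.

\subsection{Bounds on the masses}

The ground state of a scalar problem can be enclosed by single integrals of $P$.

For the upper bound we use the dual pair $(1,P)$ of section~\ref{dual} and the trial function $\phi=p^ke^{-\beta p}$, with $k>0$. Then $\langle p\rangle\langle1/p\rangle=1+1/(2k)$ and $|\psi_-|^2\propto|\Gamma(k+ix)|^2$. Minimizing over $\beta$ gives
\begin{equation}\label{up}
M_0^2\le\left(4+\frac2k\right)U_k,\qquad U_k=\frac{4^k}{2\pi\,\Gamma(2k)}\int dx\,|\Gamma(k+ix)|^2P(x).
\end{equation}

For the lower bound, equation~(\ref{rho}) gives $1/M_0=\|\Omega^{-1/2}(2\cosh u)^{-1/2}\|^2$. Let $q>1$, $b=2q/(q+1)$ and $b'=2q/(q-1)$. Beckner's theorem~\cite{beckner} states that the unitary Fourier transform maps $L^b$ into $L^{b'}$, with squared norm $(2\pi)^{-1/q}\,b^{1/b}/b'^{\,1/b'}$. By H\"older's inequality, multiplication by $(2\cosh u)^{-1/2}$ maps $L^2$ into $L^b$, and multiplication by $\Omega^{-1/2}$ maps $L^{b'}$ into $L^2$. Each of these two maps is bounded by the $L^{2q}$ norm of its multiplier. Now $\int(2\cosh u)^{-q}du=\Gamma(q/2)^2/(2\Gamma(q))$, and Jensen's inequality in~(\ref{Om}) gives $\int\Omega^{-q}\le\int P^{-q/2}$. Collecting the factors,
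\begin{equation}\label{low}
M_0^{-q}\le\frac{q\,(q-1)^{(q-1)/2}\,\Gamma(q/2)^2}{2\pi\,(q+1)^{(q+1)/2}\,\Gamma(q)}\,I_q,\qquad I_q=\int dx\,P(x)^{-q/2}.
\end{equation}

Both inequalities remain true if $V$ is replaced by its upper bound~(\ref{Vb}) in $U_k$, and by its lower bound in $I_q$. The integrands are then elementary for integer or half-integer $k$.

\subsection{Comparison with lattice QCD}

We take the couplings of Ref.~\cite{BMS} without refitting them: $a=(9/4)\sigma$ and $\alpha_S=0.4$. No instanton term is added. The coupled channels are treated as in section~\ref{dual}, with the direction $(1,4)/\sqrt{17}$ for the upper bound.

The results are shown in Table~\ref{tab}. The integrals were evaluated by hand with the trapezoidal rule, using steps between $1/4$ and $1$, and the masses were rounded outwards. The inequalities~(\ref{up}) and (\ref{low}) are exact, but we have not bounded the quadrature error rigorously.

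\begin{table}[ht]
\centering\setlength{\extrarowheight}{2pt}\setlength{\tabcolsep}{7pt}
\begin{tabular}{cccccccc}
\hline\hline
$J^{PC}$&$q$&$I_q$&$k$&$U_k$&This work&Ref.~\cite{BMS}&Lattice~\cite{AT}\\
\hline
$0^{++}$&4&3.16&1&1.126&3.56--3.90&4.83&3.405(21)\\
$0^{-+}$&6&0.527&2&2.140&4.71--4.91&4.83&5.276(45)\\
$2^{++}$&5&0.83&3/2&1.990&4.61--4.89&5.66&4.894(22)\\
$2^{-+}$&8&0.0250&3&3.921&6.28--6.42&6.65&6.32(9)\\
$3^{++}$&10&$3.17\times10^{-3}$&4&4.646&6.74--6.86&7.00&7.71(9)\\
$4^{++}$&12&$1.24\times10^{-4}$&5&6.264&7.78--7.88&8.05&7.60(12)\\
\hline\hline
\end{tabular}
\caption{Ground-state masses in units of $\sqrt\sigma$ (last three columns). The integrals $I_q$ and $U_k$ are given for $a=1$. The masses of Ref.~\cite{BMS} are converted with the value $\sigma=0.2$~GeV$^2$ used there. They are listed without the fitted instanton term, which shifts the $0^{\pm+}$ states by $\mp1.01\sqrt\sigma$.}
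\label{tab}
\end{table}

The $0^{-+}$ channel tests the truncation in $a$, since averaging $\vec L^{\,2}$ is exact there. The all-order value $4.83$ of Ref.~\cite{BMS} falls inside our interval.

Reference~\cite{BMS} made its comparison in GeV, which involves an ambiguous choice of scale~\cite{review}. The ratios $M/\sqrt\sigma$ are free of this ambiguity. For the $2^{++}$, $2^{-+}$ and $4^{++}$ states, its deviations from the central lattice values are $16\%$, $5\%$ and $6\%$. Ours are at most $6\%$, $2\%$ and $4\%$. For the mean of the two $J=0$ masses, which the instanton term does not affect, the deviation drops from $11\%$ to at most $5\%$. Transversality alone also splits these two states by $0.81$ to $1.35$ in units of $\sqrt\sigma$. This is more than $40\%$ of the lattice splitting, all of which was attributed to instantons in Ref.~\cite{BMS}.

The $3^{++}$ state is not improved: it is about $12\%$ too light, compared with $9\%$ before. The lattice finds it nearly degenerate with the $4^{++}$ state, with a slightly higher central value. If that order is confirmed, the inequalities~(\ref{order}) show that no choice of $a$ and $\alpha_S$ can reproduce it, with either a rotating or a static tube.

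\section{Conclusions}\label{conclu}

We have treated the rotating flux tube and the gluon helicities within one quantum Hamiltonian. In the $0^{\pm+}$, even-$J^{-+}$ and odd-$J^{++}$ channels, all its eigenvalues are the roots of the explicit equation~(\ref{sec}). For all channels, we have obtained the stability condition~(\ref{crit}), the ordering~(\ref{order}), the trajectories~(\ref{reg}) and (\ref{fine}), and two-sided bounds on the ground states. The parity doubling and the absence of mixing found in Ref.~\cite{BMS} result from averaging $\vec L^{\,2}$. Without this averaging, and with no new parameter, the $2^{\pm+}$ and $4^{++}$ masses and the mean $J=0$ mass move closer to the lattice values.

These results assume massless gluons and spin-independent forces, and they keep the tube at first order in its tension. We have not solved the straight tube to all orders. An explicit secular equation for the coupled channels is also missing, since it requires a matrix factorization. Finally, the mass of the $3^{++}$ glueball and part of the $0^{\pm+}$ splitting remain unexplained by this Hamiltonian.

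\end{document}
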